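\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Calogero-Moser matrices and the rational Grassmannian]
{Calogero-Moser matrices for the whole rational Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K10, 35Q53, 14M15}
\keywords{KP hierarchy, rational Grassmannian, Calogero-Moser spaces}

\begin{abstract}
We parametrize the whole Segal-Wilson rational Grassmannian, up to
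multiplication by rational functions, by conjugacy classes of matrices subject
to a rank one condition of Calogero-Moser type. The known correspondences for
the adelic and the trigonometric Grassmannians are special cases. Solitons with
any countable group of frequencies are parametrized by pairs of square matrices.
\end{abstract}

\maketitle

\section{Introduction}

The soliton solutions of the Kadomtsev-Petviashvili (KP) hierarchy, with all
their degenerations, come from the rational Grassmannian $Gr^{rat}$
\cite{SW,W1}. Two parts of it have been identified with spaces of matrices.
Wilson \cite{W2} proved that the adelic Grassmannian $Gr^{ad}$, on which the
reduced wave function is rational in $x$, is in bijection with the conjugacy
classes of pairs of square matrices such that $\rank([X,Z]+I)=1$. The
tau-function of a pair is
\begin{equation}\label{1.1}
\det\Big\{\sum_{k\geq1}kt_kZ^{k-1}-X\Big\}.
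\end{equation}
Haine, Horozov and Iliev \cite[Theorem 4.4]{HHI}, settling a conjecture of
\cite{Ha}, proved the analogous statement for the trigonometric Grassmannian
$Gr^{trig}$, on which the dependence is rational in $e^x$. There $X$ is
invertible, $\rank(XZ-YX)=1$ with $Y=Z-I$, and the tau-function is
\begin{equation}\label{1.2}
\det\Big\{I-X\exp\Big\{\sum_{k\geq1}t_k(Y^k-Z^k)\Big\}\Big\}.
\end{equation}
Neither theorem covers a soliton with two incommensurable frequencies, or a
tau-function which mixes powers of $x$ with exponentials.

We prove here a correspondence which contains both theorems and reaches every
point of $Gr^{rat}$. Let $p:\C\to\C$ be any map whose periodic points are all
fixed; no continuity is assumed. Given an operator $Y$ on a finite-dimensional
space $S$, let $Z$ be obtained from $Y$ by replacing each eigenvalue $\lambda$
by $p(\lambda)$ and keeping the nilpotent part. Consider a $Z$-invariant
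subspace $E\subset S$, a linear map $X:E\to S$, a vector $v\in S$ and a covector
$w\in E^*$ such that
\begin{equation}\label{1.3}
XZ-YX+I=vw\quad\text{on }E.
\end{equation}
They define the space of rational functions
\begin{equation}\label{1.4}
V=\big\{q(z)+w(zI-Z)^{-1}s:\ q\in\C[z],\ s\in E,\ Xs=q(Y)v\big\}.
\end{equation}
Spaces which differ by a rational factor give the same solution of the KP
hierarchy, and will be identified. Call a solution of \eqref{1.3} minimal if no
solution with smaller $\dim S$ defines the same space.

Our main result, Theorem \ref{main}, states that \eqref{1.4} is a bijection from
the minimal solutions, modulo conjugation, onto an explicit part $Gr^p$ of the
rational Grassmannian. Minimality is equivalent to three rank conditions, and
the tau-function is
\begin{equation}\label{1.5}
\tau(t)=\det\big[(D(t)-X)|_E,\ v,\ Yv,\ \ldots,\ Y^{c-1}v\big],\qquad
c=\dim S-\dim E.
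\end{equation}
Here, with $\xi(t,z)=\sum t_kz^k$, the operator $D(t)$ acts on the generalized
$\lambda$-eigenspace of $Y$ as
\begin{equation}\label{1.6}
\frac{e^{\xi(t,Z)-\xi(t,Y)}-I}{p(\lambda)-\lambda}\ \text{ if }
p(\lambda)\neq\lambda,\qquad
\sum_{k\geq1}kt_kY^{k-1}\ \text{ if }p(\lambda)=\lambda.
\end{equation}
The choices $p(z)=z$ and $p(z)=z+1$ give the two theorems above. The choice
$p(z)=0$ gives \emph{all} of $Gr^{rat}$. For each countable subgroup
$\Gamma\neq0$ of $\C$, a suitable $p$ gives the spaces whose reduced wave
function is rational in the exponentials $e^{\gamma x}$, $\gamma\in\Gamma$, and
then the matrices are square. In general, neither the assumption on $p$ nor the
subspace $E$ can be dropped (Proposition \ref{sharp}). As in \cite{HHI}, the
result is a bijection of sets; we do not study the geometry of these sets.

The proof uses neither of the two known correspondences, and has two
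ingredients. The first is a local version of the theorem on the vector adelic
Grassmannian, see \cite{BGK,W3}. We give a short proof of it by a monad on the
projective line, in the spirit of \cite{BGK,BN1}. The second comes from coding
theory: a linear code has a unique minimal realization on a tree \cite{F,FG}.
We apply it to modules over $\C[[\e]]$, on the trees formed by the orbits of
$p$.

Ben-Zvi and Nevins \cite{BN1,BN2} have treated rational, trigonometric and
elliptic solutions in one framework, in which $x$ ranges over a one-dimensional
group; solutions with several frequencies fall outside it. It is also known that
determinants such as \eqref{1.5} are tau-functions: see Kasman and Gekhtman
\cite{KG} for square matrices, and \cite{GK,BFH} for rectangular ones. In those
constructions one space has many descriptions. What is new here is the existence
and uniqueness of a normal form extending the Calogero-Moser pairs.

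\section{The rational Grassmannian}

This section fixes notation and recalls standard facts from \cite{SW,W1}.

\begin{definition}
A subspace $V\subset\C(z)$ is rational if
$g\C[z]\subset V\subset f^{-1}\C[z]$ for some monic polynomials $f,g$. For large
$k$, its elements of degree less than $k$ form a space of dimension $k+\ind V$,
which defines the index of $V$. The spaces $V$ and $rV$, with $0\neq r\in\C(z)$,
are called equivalent.
\end{definition}

The set $Gr^{rat}$ consists of the rational spaces of index zero. Since
$\ind(rV)=\ind V-\deg r$, it meets every equivalence class.

Put $\OO=\C[[\e]]$ and $\K=\C((\e))$. Let $\Lambda\subset\C$ be a finite set
containing the zeros of $fg$; we say that $\Lambda$ supports $V$. Expansion in
$\e=z-\lambda$ at each $\lambda\in\Lambda$ maps $V$ into $\K^\Lambda$, and we
denote by $V_\Lambda$ the closure of the image. Note that $\e$ acts on all
coordinates in the same way, whereas $z$ acts on the coordinate $\lambda$ as
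$\lambda+\e$. A lattice is a finitely generated $\OO$-submodule of $\K^\Lambda$
of full rank. By the Chinese remainder theorem, $V\mapsto V_\Lambda$ is a
bijection from the spaces supported by $\Lambda$ onto the subspaces lying between
two lattices. Enlarging $\Lambda$ adds copies of $\OO$ to $V_\Lambda$.

Identify $x^ke^{\lambda x}$ with the functional $q\mapsto q^{(k)}(\lambda)$ on
$\C[z]$. The annihilator of $fV$ is then a finite-dimensional space $C$ of
exponential polynomials. Let $P$ be the monic differential operator with kernel
$C$. For $V\in Gr^{rat}$, the stationary wave function is the Darboux transform
$f(z)^{-1}Pe^{xz}$.

Let $t$ be such that $\xi(t,z)$ converges on a disc containing $\Lambda$, and
define $V_t$ by $(V_t)_\Lambda=e^{-\xi(t,z)}V_\Lambda$. Off the zero set of a
Wronskian, in particular for $t=(x,0,0,\ldots)$ with $x$ generic,
\begin{equation}\label{2.1}
V_t\text{ contains no nonzero function of degree less than }-\ind V.
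\end{equation}
If $V\in Gr^{rat}$, the space $V_t$ then contains a unique function
$\hat\psi(t,z)=1+O(z^{-1})$, the reduced wave function. The tau-function is
determined up to a constant by Sato's formula
\begin{equation}\label{2.2}
\hat\psi(t,z)=\frac{\tau(t-[z^{-1}])}{\tau(t)},\qquad
[z^{-1}]=\Big(\frac1z,\frac1{2z^2},\frac1{3z^3},\ldots\Big).
\end{equation}
Two spaces of $Gr^{rat}$ are equivalent exactly when their tau-functions differ
by a factor $a_0\exp\sum a_kt_k$.

\section{The Grassmannian of a map}

We call a map $p:\C\to\C$ \emph{admissible} if all its periodic points are fixed.
Join each non-fixed point $\lambda$ to $p(\lambda)$ by an edge. The connected
components of this graph are trees, which we call \emph{orbits}. An orbit has at
most one fixed point, and is \emph{rooted} if it has one.

\begin{definition}
A rational space $V$ is of type $p$ if $V_\Lambda$ is the direct sum of its
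intersections with the spaces $\K^{\Lambda\cap O}$, where $O$ runs over the
orbits, and the summand of every non-rooted orbit is an $\OO$-module. We denote
by $Gr^p$ the set of equivalence classes of spaces of type $p$.
\end{definition}

The condition depends neither on $\Lambda$ nor on the choice of $V$ in its class.
If $p$ is constant, there is a single orbit, which is rooted, and every rational
space is of type $p$. The next statement extends \cite[Theorem 3.3]{HHI}, and is
proved by the same periodicity argument.

\begin{proposition}\label{freq}
Suppose that the orbits of $p$ are the cosets of a subgroup $\Gamma\subset\C$.

i) If all orbits are rooted, $V$ is of type $p$ if and only if the coefficients
of $P$ are rational in $x$ and the $e^{\gamma x}$, $\gamma\in\Gamma$.

ii) If no orbit is rooted, $V$ is of type $p$ if and only if they are rational
in the $e^{\gamma x}$, $\gamma\in\Gamma$, alone.
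\end{proposition}

\begin{proof}
Consider the automorphisms
$a(x)e^{\lambda x}\mapsto\chi(\lambda)a(x+b)e^{\lambda x}$ of the ring of
exponential polynomials, where $\chi:\C/\Gamma\to\C^*$ is a character, with $b=0$
in case i) and $b\in\C$ in case ii). They commute with $\partial_x$. The
characters separate the cosets, and the transpose of $\e$ is
$a(x)e^{\lambda x}\mapsto a'(x)e^{\lambda x}$. Hence $V$ is of type $p$ exactly
when these automorphisms preserve $C$, that is, fix $P$. This certainly holds if
the coefficients of $P$ are as stated.

Conversely, if they preserve $C$, choose a basis of $C$ each of whose elements
has its exponents in one coset. The Wronskian formula for $P$ shows that its
coefficients are rational in $x$ and the $e^{\gamma x}$. In case ii), invariance
under all $b$ removes the dependence on $x$.
\end{proof}

A map as in i) exists for every $\Gamma$: send each coset to one of its points.
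If $\Gamma\neq0$ is countable, there is a bijective map as in ii): number each
coset by $\mathbb Z$ and shift. The normalizations in \cite{W1} and \cite{HHI}
select one space in each class, so that $Gr^p$ is $Gr^{ad}$ for $p(z)=z$ and
$Gr^{trig}$ for $p(z)=z+1$.

We shall say that a finite set $\Lambda$ is \emph{adapted} if every orbit which
meets it does so in a connected set, containing the fixed point if there is one.
Every finite set lies in an adapted one. An adapted set is a union of finite
trees. Each has a \emph{top} $o$, the only vertex whose image under $p$ is not
another vertex of the tree.

\section{Resolutions and networks}

In this section all modules are $\OO$-modules. We first describe a subspace which
is not a submodule by means of modules.

\begin{definition}
A resolution of a subspace $U$ of a module $N$ consists of a finitely generated
module $\V$, a finite-dimensional module $W$, homomorphisms $\iota:\V\to N$ and
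$\pi:\V\to W$, and a $\C$-linear map $\nabla:\V\to W$, such that $\pi$ is onto,
$\iota$ is injective on $\ker\pi$, and
\begin{equation}\label{4.1}
\nabla\e=\e\nabla+\pi,\qquad \iota(\ker\nabla)=U.
\end{equation}
\end{definition}

The first relation says that $(\pi,\nabla)$ is a homomorphism into the module
$W^{(1)}=W\oplus W$, with $\e(a,b)=(\e a,\e b+a)$.

\begin{lemma}\label{res}
Let $N$ be finite-dimensional, or let $N=\K^\Lambda$ and let $U$ lie between two
lattices. Then $U$ has a resolution, unique up to isomorphism. Moreover $\nabla$
is onto, $\iota$ is injective on $\ker\nabla$, and $W=0$ if and only if $U$ is a
submodule.
\end{lemma}

\begin{proof}
Suppose first that $\dim N<\infty$. The spaces $e^{-x\e}U$, $x\in\C$, extend to a
subbundle $\U$ of the trivial bundle $\mathbb P^1\times N$. It is invariant under
the maps $(x,n)\mapsto(x+a,e^{-a\e}n)$. Let $H$ be the space of global sections
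of the dual bundle $\U^*$, and $H_0\subset H$ the sections vanishing at $\infty$.
Trivializing $\U$ over $\C$ by $e^{-x\e}$, we view $H$ and $H_0$ as spaces of
polynomials with values in $U^*$. Both are invariant under translations, hence
under $d/dx$, and $xH_0$ is the space of sections vanishing at $0$.

Put $\V=H^*$ and $W=H_0^*$. Define $\e$, $\pi$, $\nabla$ and $\iota$ as the
transposes of $-d/dx$, the inclusion $H_0\subset H$, multiplication by $-x$, and
the restriction $N^*\to H$. Then $\pi$ and $\iota$ are homomorphisms, $\pi$ is
onto, and $\nabla\e=\e\nabla+\pi$. As $N^*$ generates $\U^*$, evaluation
identifies $H/xH_0$ with $U^*$ and $H/H_0$ with $\U_\infty^*$. Thus $\iota$ maps
$\ker\nabla$ and $\ker\pi$ isomorphically onto $U$ and $\U_\infty$, and we have a
resolution.

Now take any resolution. By \eqref{4.1},
$\nabla+x\pi=e^{-x\e}\nabla e^{x\e}$. This map is onto for large $x$, because
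$\pi$ is, and so it is onto for all $x$. Its kernels $e^{-x\e}\ker\nabla$ form a
bundle on $\mathbb P^1$ with fibre $\ker\pi$ at $\infty$. The map $\iota$ is
injective on that fibre, hence on the nearby ones, hence on all of them. So it
identifies the bundle with $\U$, and we obtain an exact sequence
\[
0\to W^*\otimes\mathcal O(-1)\to\V^*\otimes\mathcal O\to\U^*\to0 .
\]
Taking cohomology gives $\V^*\cong H$. This isomorphism sends $\phi$ to the
restriction of $\phi\circ e^{-x\e}$ to $\ker\nabla\cong U$. It therefore carries
$\e^t$ to $-d/dx$, the space $\pi^tW^*$ to $H_0$, and $\iota^t$ to the
restriction map, while $\nabla^t=-x\pi^t$. This proves uniqueness.

Next let $L\subset U\subset L'$, with $L,L'$ lattices. If $\V_0$ resolves
$U/L\subset L'/L$, the fibre product $\V_0\times_{L'/L}L'$ resolves $U$. Any
resolution $\V$ of $U$ arises in this way for all small $L$ and large $L'$.
Indeed, $\iota$ identifies $\ker\pi$ with a lattice, on which $\nabla$ commutes
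with $\e$. So $\nabla$ kills every sufficiently small sublattice $L$, and we can
take $\V_0=\V/L$. The assertions now follow from the finite-dimensional case.

Finally, $W=0$ gives $U=\iota\V$, while a submodule $U$ is resolved by $\V=U$,
$W=0$.
\end{proof}

Now let $\Lambda$ be a finite tree, with a module $A_\lambda$ at each vertex.

\begin{definition}
A network consists of a module $S_\alpha$ for each edge $\alpha$ and a submodule
$M_\lambda\subset A_\lambda\oplus\bigoplus_{\alpha\ni\lambda}S_\alpha$ for each
vertex. It is reduced if, whenever $\alpha\ni\lambda$, the projection
$M_\lambda\to S_\alpha$ is onto and $M_\lambda\cap S_\alpha=0$. A section is a
family $m_\lambda\in M_\lambda$ in which the two ends of each edge $\alpha$ have
the same component in $S_\alpha$, called the value on $\alpha$. Its trace is the
family of its components in the $A_\lambda$.
\end{definition}

The following lemma is the state space theorem of \cite{F,FG}, stated for
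modules. Removing an edge $\alpha$ cuts $\Lambda$ into two sides. For a submodule
$\V\subset\bigoplus A_\lambda$, let $\V_\alpha$ be the sum of the two submodules
of $\V$ consisting of the elements supported on one side.

\begin{lemma}\label{net}
Every submodule $\V\subset\bigoplus A_\lambda$ is the set of traces of a reduced
network, unique up to isomorphism. In this network $S_\alpha=\V/\V_\alpha$, and
every element of $M_\lambda$ extends to a section.
\end{lemma}

\begin{proof}
Take a reduced network with traces $\V$. By surjectivity, any element of
$M_\lambda$ extends to a section, one vertex at a time. If a trace vanishes on
one side of $\alpha$, the conditions $M_\lambda\cap S_\beta=0$ show, starting
from the leaves, that the section vanishes on that side and on $\alpha$. In
particular a section is determined by its trace. Conversely, a section with value
zero on $\alpha$ is the sum of two sections, one on each side. Hence
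$S_\alpha=\V/\V_\alpha$, and $M_\lambda$ is the image of $\V$ in
$A_\lambda\oplus\bigoplus_{\alpha\ni\lambda}S_\alpha$. This proves uniqueness.

For existence, define $S_\alpha$ and $M_\lambda$ by these formulas. The
projections are onto. An element $u\in\V$ lies in $\V_\alpha$ exactly when its
restriction to one side of $\alpha$ belongs to $\V$. Suppose that $u_\lambda=0$
and $u\in\V_\beta$ for all edges $\beta\neq\alpha$ at $\lambda$. Subtracting the
restrictions of $u$ to the branches beyond these edges leaves its restriction to
the branch beyond $\alpha$. So $u\in\V_\alpha$, and the network is reduced.

Every element of $\V$ is a trace. If $u,u'\in\V$ agree in $S_\alpha$, the element
equal to $u$ on one side of $\alpha$ and to $u'$ on the other belongs to $\V$. It
has the same image as $u$ in each $M_\lambda$ of the first side, and the same as
$u'$ on the second. Gluing in this way one vertex at a time, we see that every
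section comes from an element of $\V$.
\end{proof}

\section{Networks and Calogero-Moser matrices}

Fix an admissible map $p$. A \emph{datum of type $p$} is a solution
$(S,E,X,Y,v,w)$ of \eqref{1.3}. Two data are conjugate if a linear isomorphism of
the spaces $S$ carries one to the other. We write $S_\lambda$ for the generalized
eigenspaces of $Y$, $E_\lambda$ for those of $Z$ in $E$, and
$X_\lambda:E_\lambda\to S_\lambda$ for the corresponding blocks of $X$. The
operator $\Omega=Z-Y$ acts on $S_\lambda$ as the scalar
$\omega_\lambda=p(\lambda)-\lambda$.

\begin{definition}\label{nondeg}
A datum is nondegenerate if

a) $E$ projects onto every $S_\lambda$,

\noindent and if, whenever $p(\lambda)\neq\lambda$,

b) no nonzero $\ell\in S^*$ satisfies $\ell Y=\lambda\ell$, $\ell v=0$ and
$\ell X_\lambda=0$;

c) no nonzero $s\in E$ satisfies $Ys=\lambda s$, $ws=0$ and
$X_{p(\lambda)}s=0$.
\end{definition}

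Conditions b) and c) are modelled on the stability conditions for bow varieties
\cite{NT}. To a datum we attach the $\C[z]$-module
\[
M=\big\{(f,s)\in\C(z)\oplus E:\ q:=f-w(zI-Z)^{-1}s\in\C[z]\big\},\quad
z(f,s)=(zf,Zs),
\]
and the maps
\[
\iota(f,s)=f,\qquad\pi(f,s)=s,\qquad\delta(f,s)=q(Y)v-Xs .
\]
The space \eqref{1.4} is $V=\iota(\ker\delta)$. Multiplication by $z$ replaces
$q$ by $zq+ws$, so \eqref{1.3} is equivalent to
\begin{equation}\label{5.1}
\delta z=Y\delta+\pi .
\end{equation}
Conversely, every linear map $\delta:M\to S$ satisfying \eqref{5.1} has the above
form, for a unique pair $X,v$.

To localize \eqref{5.1}, fix an adapted set $\Lambda$. On each of its trees we
consider networks of the following kind. For $\lambda\neq o$ we take
$A_\lambda=\K$, and call $S_\lambda$ the module on the edge from $\lambda$ to
$p(\lambda)$. At the top there is a further module $S_o$, which is zero unless
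$o$ is fixed, and $A_o=\K\oplus S_o^{(1)}$. All the $S_\lambda$ are
finite-dimensional. The components of an element of $M_\lambda$ are named as
follows:
\begin{itemize}
\item $\iota$ in $\K$, and $(\pi_o,\nabla)$ in $S_o^{(1)}$ if $\lambda=o$;
\item $\rho_\lambda$ on the edge from $\lambda$ to $p(\lambda)$;
\item $\pi_\mu$ on the edge from $\mu$ to $\lambda=p(\mu)$.
\end{itemize}
Let $\pi$ be the collection of all the $\pi_\mu$, including $\pi_o$. We call the
network \emph{normalized} if
\begin{equation}\label{5.2}
\iota\text{ maps }M_\lambda\cap\ker\pi\text{ isomorphically onto }\OO,
\text{ for every }\lambda .
\end{equation}

\begin{lemma}\label{dict}
The conjugacy classes of data for which $Y$ and $Z$ have their eigenvalues in
$\Lambda$ correspond bijectively to the isomorphism classes of normalized
networks, one on each tree of $\Lambda$. The space $V$ is of type $p$, and
$V_\Lambda$ is the direct sum over the trees of the spaces
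$\{\iota m: m\text{ a section},\ \nabla m=0\}$. The datum is nondegenerate if and
only if the networks are reduced and the maps $\pi_o:M_o\to S_o$ are onto.
\end{lemma}

\begin{proof}
Start from a datum, and let $\e$ act on $S$ by the nilpotent part of $Y$. If a
top $o$ is not fixed, then $p(o)\notin\Lambda$, so $S_o=0$. The completion of $M$
at $\lambda$ is
\[
M_\lambda=\{(f,s)\in\K\oplus E_\lambda:\ f\equiv w(zI-Z)^{-1}s\bmod\OO\},
\]
which satisfies \eqref{5.2}. By \eqref{5.1}, $\delta$ vanishes on $hM$, where
$h=\det(zI-Y)\det(zI-Z)$. So it extends to
$\widehat M=\bigoplus_{\lambda\in\Lambda}M_\lambda$, and $V_\Lambda$ is the image
under $\iota$ of the kernel of this extension.

Let $\pi_\lambda,\delta_\lambda$ be the components of $\pi,\delta$ in
$S_\lambda$. The map $\pi_\lambda$ is a homomorphism on $M_{p(\lambda)}$ and
vanishes on the other summands. For $\lambda$ not fixed, put
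\begin{equation}\label{5.3}
\rho_\lambda=\pi_\lambda-\omega_\lambda\delta_\lambda .
\end{equation}
Then \eqref{5.1} reads $\rho_\lambda z=Y\rho_\lambda$, which means that
$\rho_\lambda$ is a homomorphism on $M_\lambda$ and vanishes on the other
summands. For a fixed point $o$, it means that $\nabla=\delta_o$ vanishes on the
summands other than $M_o$ and satisfies $\nabla\e=\e\nabla+\pi_o$. We have thus
obtained normalized networks. Their sections are the solutions of
$\delta_\lambda m=0$ for all non-fixed $\lambda$, which gives the description of
$V_\Lambda$. On a non-rooted tree $\nabla=0$, so $V$ is of type $p$.

Conversely, given normalized networks, put $S=\bigoplus S_\lambda$, let $Y$ act
on $S_\lambda$ as $\lambda+\e$, and put $E=\pi(\widehat M)$. Define $w(\pi m)$ as
the sum of the residues of the $\iota m_\lambda$; this is well defined by
\eqref{5.2}. Then $w(zI-Z)^{-1}\pi m$ is the sum of their principal parts, so
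$\widehat M$ is the completion of the module $M$ built from $E,Z,w$. Define
$\delta$ by \eqref{5.3} and $\delta_o=\nabla$. It satisfies \eqref{5.1}, and so
determines $X$ and $v$. The two constructions are inverse to each other.

It remains to compare the conditions. Condition a) says that all the
$\pi_\lambda$ are onto. Let $\lambda$ be non-fixed. The map $\rho_\lambda$ fails
to be onto exactly when $\ell\rho_\lambda=0$ for some $\ell\neq0$ with
$\ell Y=\lambda\ell$. Now $\ell\rho_\lambda$ vanishes on $\C[z]\subset M$ if and
only if $\ell v=0$. In that case it factors through $E_\lambda$, where it equals
$\omega_\lambda\ell X_\lambda$. So b) says that $\rho_\lambda$ is onto.

For $\lambda\neq o$, the equality $M_\lambda\cap S_\lambda=0$ follows from
\eqref{5.2}. The module $M_{p(\lambda)}\cap S_\lambda$ is nonzero exactly when it
has a nonzero element killed by $\e$. Such an element is a pair $(0,s)$ with
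$s\in E$, $Ys=\lambda s$ and $ws=0$, whose remaining component, $\rho_{p(\lambda)}$
or $\nabla$, vanishes. That component is a nonzero multiple of $X_{p(\lambda)}s$.
So c) says that $M_{p(\lambda)}\cap S_\lambda=0$.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be an admissible map.

i) Formula \eqref{1.4} gives a one-to-one correspondence between the conjugacy
classes of nondegenerate data of type $p$ and the points of $Gr^p$. For constant
$p$, these are all the equivalence classes of spaces of $Gr^{rat}$.

ii) A datum is nondegenerate if and only if no datum of type $p$ with smaller
$\dim S$ defines an equivalent space.

iii) For a nondegenerate datum, the space $rV$, with
$r=\det(zI-Z|_E)/\det(zI-Y)$, belongs to $Gr^{rat}$, and its tau-function is
\eqref{1.5}.

iv) The highest power of $x$ in the exponential polynomial $\tau(x,0,0,\ldots)$
is $\dim\ker\Omega$.
\end{theorem}

\begin{proof}
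Take the network of a datum on one tree. Let $\V$ be its module of sections and
$U=\iota(\V\cap\ker\nabla)$ the corresponding summand of $V_\Lambda$. Going from
the leaves to the top, the injectivity in \eqref{5.2} shows that a section with
$\iota m=0$ and $\pi_om=0$ vanishes. Hence sections are determined by their
traces, and
\begin{equation}\label{5.4}
\V\text{ is a resolution of }U\text{ as soon as }\pi_o(\V)=S_o .
\end{equation}

i) For a nondegenerate datum, $\pi_o(\V)=S_o$ by Lemmas \ref{net} and
\ref{dict}. By \eqref{5.4} and Lemma \ref{res}, the space $U$ determines the
module of traces. By Lemma \ref{net} it determines the network. Thus $V$
determines the datum up to conjugation.

Suppose that a second nondegenerate datum defines $r'V$, with $r'\in\C(z)$. Take
$\Lambda$ large enough for both data and for the zeros and poles of $r'$. If we
replace $\iota$ by $r'\iota$ in the first networks, the same two lemmas show that
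they become isomorphic to the second ones. By \eqref{5.2}, $r'$ has no zeros or
poles. So $r'V=V$, and the data are conjugate.

Now let $V$ be any space of type $p$, supported by an adapted set $\Lambda$. On
each tree, resolve the summand $U$ of $V_\Lambda$ and put $S_o=W$. This module is
zero if the tree is not rooted. The maps $\iota,\pi,\nabla$ embed the resolution
$\V$ into $\bigoplus A_\lambda$, and we take its reduced network. The modules
$\V/\V_\alpha$ are finite-dimensional, because for large $k$ the module $\V$
contains, with finite codimension, the sum of the copies of $\e^k\OO$ at the
vertices.

We claim that $\iota$ is injective on $M_\lambda\cap\ker\pi$. For $\lambda\neq o$,
this is the condition $M_\lambda\cap S_\lambda=0$. An element of $M_o$ killed by
$\iota$ and $\pi$ extends by zero to a section. Its trace is an element of the
resolution killed by $\iota$ and $\pi_o$, hence zero, which proves the claim.

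It follows that $\iota(M_\lambda\cap\ker\pi)=\e^{d_\lambda}\OO$ for some integers
$d_\lambda$. Dividing $V$ and $\iota$ by $\prod(z-\lambda)^{d_\lambda}$, we make
the networks normalized. By Lemma \ref{dict}, they come from a nondegenerate
datum, which defines a space equivalent to $V$.

ii) Take the networks of an arbitrary datum. If $W_1=\pi_o(\V)$ is smaller than
$S_o$, replace $S_o$ by $W_1$ and $M_o$ by the preimage of $W_1^{(1)}$. This
preserves $U$ and the injectivity in \eqref{5.2}. After finitely many such steps,
$\V$ is the resolution of $U$. The kernel of $\V\to S_\alpha$ lies in
$\V_\alpha$, so $\dim\V/\V_\alpha\leq\dim S_\alpha$. By the construction in i),
the nondegenerate datum of $V$ is therefore no larger than the given one.

If the sizes are equal, no step was made, and each map $\V\to S_\alpha$ is onto
with kernel $\V_\alpha$. Let $m\in M_\lambda\cap S_\alpha$. Choose a section with
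value $m$ on $\alpha$, keep it beyond $\alpha$, and put $m$ at $\lambda$ and zero
elsewhere. The result is a section whose trace lies in $\V_\alpha$, so $m=0$.
Thus the networks are reduced and the datum is nondegenerate.

iii) By Lemma \ref{res}, $\iota$ is injective on $\ker\delta$. Also $\delta$ is
onto. Indeed, as the $\rho_\lambda$ are onto, we can prescribe the
$\delta_\lambda m$ for $\lambda\neq o$, working down from the top. We then adjust
$\nabla m$ by adding a section, using Lemma \ref{res} again.

Let $M_{<k}\subset M$ be defined by $\deg q<k$. It has dimension $k+\dim E$, and
so $\ind V=-c$. Since $\deg r=-c$, we have $rV\in Gr^{rat}$.

From \eqref{5.3} and the relation $\nabla\e=\e\nabla+\pi_o$ we obtain
\[
\delta_t:=e^{-\xi(t,Y)}\,\delta\,e^{\xi(t,z)}=\delta+D(t)\pi ,
\]
with $D(t)$ as in \eqref{1.6}. Hence $\iota$ maps $\ker\delta_t$ isomorphically
onto $V_t$, and \eqref{1.5} is the determinant of $\delta_t:M_{<c}\to S$. By
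\eqref{2.1} it is nonzero for generic $t$. There is then a unique
$m_t\in\ker\delta_t$ whose polynomial part $q$ is monic of degree $c$, and the
reduced wave function of $rV$ is $r\,\iota m_t$.

We need the following remark. If $m\in M$ and $\iota m\neq0$, the characteristic
polynomial of $z$ on $M/\C[z]m$ is, up to a constant,
\begin{equation}\label{5.5}
a(z)\,\iota m,\qquad\text{where }a(z)=\det(zI-Z|_E).
\end{equation}
Indeed, $am$ lies in $\C[z]\subset M$, and it suffices to compute the
characteristic polynomial on $M/\C[z]am$ from each of the submodules $\C[z]$ and
$\C[z]m$.

Let $B$ be the action of $z$ on $M_{<c}\cong M/\C[z]m_t$. On $M_{<c}$, the maps
$z$ and $B$ differ by multiples of $m_t$, so that
\[
\delta_{t-[\zeta^{-1}]}=(\zeta I-Y)^{-1}\delta_t\,(\zeta-z)
=(\zeta I-Y)^{-1}\delta_t\,(\zeta I-B).
\]
Taking determinants and using \eqref{5.5}, we find
\[
\frac{\tau(t-[\zeta^{-1}])}{\tau(t)}=\frac{\det(\zeta I-B)}{\det(\zeta I-Y)}
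=r(\zeta)\,(\iota m_t)(\zeta),
\]
which is Sato's formula \eqref{2.2} for $rV$.

iv) At $t=(x,0,\ldots)$, the variable $x$ occurs outside exponentials only in the
rows $\nabla+x\pi_o$ of $\delta_t$, of which there are $d=\dim\ker\Omega$. The
coefficient of $x^d$ is obtained by replacing these rows by $\pi_o$. The map
obtained from $\delta$ by replacing each $\nabla$ by $\pi_o$ is again onto, and
$\iota$ is injective on its kernel, by the definition of a resolution. It thus
defines a space of index $-c$, and \eqref{2.1} shows as before that the
determinant is nonzero for generic $x$.
\end{proof}

For $p(z)=z$, nondegeneracy just means $E=S$. If $S\neq0$, the matrix $[X,Z]+I$
has nonzero trace, so it determines $v,w$ up to conjugation by a scalar. Formula
\eqref{1.5} is then \eqref{1.1}, and we recover Wilson's theorem. Square matrices
also suffice in the following case.

\begin{corollary}\label{square}
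Let $p$ be injective, without periodic points. Then $Gr^p$ is in one-to-one
correspondence with the conjugacy classes of pairs $(\tilde X,Y)$ of square
matrices such that
\[
\det\tilde X\neq0,\qquad\rank(\tilde XZ-Y\tilde X)=1,
\]
the empty pair being included. The space of a pair has the tau-function
\eqref{1.2}, with $\tilde X$ in place of $X$, and the stationary wave function
\begin{equation}\label{5.6}
e^{xz}\det\big\{I-\Omega\tilde X(e^{x\Omega}-\tilde X)^{-1}(zI-Z)^{-1}\big\}.
\end{equation}
\end{corollary}

\begin{proof}
As $p$ is injective, $E_{p(\lambda)}\subset S_\lambda$, and a) means $E=S$. The
matrix $\Omega$ is invertible. With $\tilde X=I+\Omega X$, equation \eqref{1.3}
becomes $\tilde XZ-Y\tilde X=\Omega vw$.

The map $\rho=\pi-\Omega\delta:M\to S$ satisfies $\rho z=Y\rho$, and restricts to
$\tilde X$ on $M_{<0}\cong S$. By the proof of Lemma \ref{dict}, b) says that
$\rho$ is onto. Since each point has at most one preimage under $p$, c) says that
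$\ker\rho$ is torsion-free. Both hold if $\tilde X$ is invertible, because the
torsion of $M$ lies in $M_{<0}$. Conversely, if both hold, then $\ker\rho=\C[z]m$
has codimension $\dim S$. By \eqref{5.5}, $\iota m$ has degree zero. So
$M=M_{<0}\oplus\ker\rho$, and $\tilde X$ is invertible.

If $S\neq0$, then $vw\neq0$: otherwise $Y$ and $Z$ would be conjugate, and $p$
would permute the eigenvalues of $Y$. Hence $v,w$ are determined up to
conjugation by a scalar.

Finally, \eqref{1.5} is a constant multiple of
$\det(e^{\xi(t,Z)-\xi(t,Y)}-\tilde X)$. Dividing it by
$\det e^{\xi(t,Z)-\xi(t,Y)}$ gives \eqref{1.2}, and by \eqref{2.2} replaces $rV$
by $V$. Substituting \eqref{1.2} into \eqref{2.2} gives \eqref{5.6}.
\end{proof}

For $p(z)=z+1$ we have $\Omega=I$, and this is \cite[Theorem 4.4]{HHI}. Together
with Proposition \ref{freq}, the corollary extends that theorem from the group of
frequencies $\mathbb Z$ to every countable group $\Gamma\neq0$. Our last
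statement shows the limits of these results.

\begin{proposition}\label{sharp}
i) If $p$ is not admissible, there are non-conjugate nondegenerate data which
define equivalent spaces.

ii) There is a class of rational spaces whose nondegenerate datum has $E\neq S$
for every admissible $p$ for which it belongs to $Gr^p$.
\end{proposition}

\begin{proof}
i) Let $\lambda_1,\ldots,\lambda_k$ be a cycle of $p$, with $k\geq2$, and let
$V=\{q\in\C[z]:\sum q(\lambda_i)=0\}$. Modify $p$ so that one point $\lambda_j$,
and all points outside the cycle, become fixed. Theorem \ref{main} gives a
nondegenerate datum for the class of $V$. Since $V_\Lambda$ is a lattice which
splits along no edge, the eigenvalues of $Y$ are exactly the $\lambda_i$ with
$i\neq j$. So this is also a nondegenerate datum of type $p$, and different $j$
give non-conjugate data.

ii) Suppose that a nondegenerate datum has $E=S$ and that $V_\Lambda$ is not a
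lattice. Then $S_o\neq0$ for some fixed point $o$. As $E=S$, the map $\pi_o$ is
still onto on the sections supported at $o$. By \eqref{5.2}, a section whose
image under $\iota$ is supported at $o$ is itself supported at $o$. These sections
therefore form a resolution of the subspace of $V_\Lambda$ supported at $o$,
which by Lemma \ref{res} is not a module.

Now take
\[
V=z^{-1}\{q\in\C[z]:\ q'(0)=0,\ q(1)=q(0)\}.
\]
Here $V_\Lambda$ is not a lattice, but its subspace supported at any single point
is a module. The same holds for all equivalent spaces, so $E\neq S$.
\end{proof}

For $p=0$, the datum of this last space is $S=\C^2$, $Y=\operatorname{diag}(0,1)$,
$X=0$, with $E$ spanned by $v=(1,1)^t$ and $wv=1$. Formula \eqref{1.5} gives
$\tau(x,0,\ldots)=x-1+e^{-x}$.

\end{document}
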